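\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\Ptime}{\ensuremath{\mathsf{P}}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\coNP}{\ensuremath{\mathsf{coNP}}}
\newcommand{\DP}{\ensuremath{\mathsf{DP}}}
\newcommand{\BH}{\ensuremath{\mathsf{BH}}}
\newcommand{\Sig}[1]{\ensuremath{\Sigma_{#1}\mathsf{P}}}
\newcommand{\Pii}[1]{\ensuremath{\Pi_{#1}\mathsf{P}}}
\newcommand{\The}[1]{\ensuremath{\Theta_{#1}\mathsf{P}}}
\newcommand{\bgp}{\textsc{Bgp}}
\newcommand{\pbgp}{$\pi$-\textsc{Bgp}}
\newcommand{\wdq}{\textsc{wdQ}}
\newcommand{\pwdq}{$\pi$-\textsc{wdQ}}
\newcommand{\OPT}{\mathbin{\mathrm{OPT}}}
\newcommand{\sem}[2]{\llbracket #1\rrbracket_{#2}}
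\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Ans}{\mathrm{Ans}}
\newcommand{\Pref}{\mathrm{Pref}}
\newcommand{\In}{\mathit{In}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\topic}[1]{\medskip\noindent\textit{#1}\ }
\newcommand{\case}[1]{\par\smallskip\noindent$\blacktriangleright$ (#1)\ }

\title{Consistent Query Answering over SHACL Constraints:\\ A Short Proof of the Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Shapes Constraint Language (SHACL) expresses integrity constraints on RDF graphs. Consistent query answering (CQA) evaluates a query over the repairs of a graph that violates such constraints. Ahmetaj, Merkl and Pichler determined the complexity of CQA for SHACL and well-designed SPARQL in 72 settings, using a series of problem-specific SHACL encodings. We give a short proof of the whole classification. One fixed non-recursive constraint can simulate any family of graphs whose membership problem is in \NP, and the simulation preserves both subset-minimality and cardinality-minimality. Every lower bound then follows by writing down a family of graphs, and four families are enough. The same argument gives the classification for repairs that validate as many targets as possible.
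\end{abstract}

\section{Introduction}

SHACL is the W3C standard for constraining RDF data \cite{shacl,CRS18}. A graph that violates its constraints can be \emph{repaired} by deleting and adding facts \cite{A21}, but usually in many ways. \emph{Consistent query answering} (CQA) avoids choosing among them. It accepts the answers that hold in every repair (AR semantics \cite{ABC99}), in some repair (brave semantics \cite{BR13}), or in the intersection of the repairs (IAR semantics \cite{L10}).

Ahmetaj, Merkl and Pichler \cite{AMP24} classified the data and combined complexity of this problem for four query languages, three preference orders on repairs, and these three semantics. Table~\ref{tab:main} shows their result. Theirs is the only proof we know of. It programs one hard problem after another in SHACL: satisfiability, cardinality-minimal satisfiability, quantified formulas, coloring games, lists of pairs of formulas, and a precoloring problem whose encoding takes fourteen constraints. Each encoding needs its own analysis of which facts a repair may change and which repairs are minimal.

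We do that analysis once. Our contributions are the following.
\begin{itemize}
\item In Section~\ref{sec:sim} we show that a single constraint with a single target simulates every \NP{} family of graphs, under all three preference orders.
\item In Sections~\ref{sec:brave} and~\ref{sec:iar} we derive Table~\ref{tab:main}. The reductions there involve no further SHACL, and they start directly from quantified Boolean formulas or oracle machines. The upper bounds are proved for whole columns at a time.
\item In Section~\ref{sec:max} we add one constraint and obtain the results of \cite{AMP24} on the maximal repairs of \cite{A22}.
\end{itemize}
The lower bounds come out slightly stronger than the original ones. Those of Table~\ref{tab:main} share one shapes graph, which uses no counting, inverse properties or path equalities.

Several ideas are borrowed. From \cite{AMP24} we take the chain of $\mathit{next}$ atoms that lets one target reach many nodes, and the use of $\OPT$ to negate a pattern and to compare pairs of formulas. Our membership proofs are a reorganization of theirs and follow a pattern familiar from description logics \cite{BB16}. Lemma~\ref{lem:cnf} is a variant of the elimination of varying predicates from circumscription \cite{CEG92}. It and Lemma~\ref{lem:test} use complementary copies of variables \cite{dKK89} and saturation \cite{EG93}. The pattern $P_\phi$ in Section~\ref{sec:brave} is Karp's reduction from satisfiability to the clique problem \cite{Karp72}. What we add is the general simulation and the derivation of all lower bounds from it. No result of \cite{AMP24} is used.

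\section{Preliminaries}

We work in the setting of \cite{AMP24}.

\topic{RDF Graphs.}
A \emph{(data) graph} is a finite set of atoms $B(a)$ and $p(a,b)$, where $B$ is a class name, $p$ is a property name, and $a,b$ are nodes.

\topic{SHACL Validation.}
\emph{Shapes} are given by the grammar
\[
\phi ::= \top \mid \mathsf{s} \mid B \mid a \mid \phi\land\phi \mid \neg\phi \mid {\geq_n}\,\rho.\phi \mid \rho=\rho',
\]
where $\mathsf{s}$ is a shape name and $\rho,\rho'$ are regular expressions over property names and their inverses. Given a graph $J$ and an assignment of shape names to its nodes, a shape is evaluated at each node of $J$. Class and property names are read exactly as in $J$, and $a$ holds only at $a$. The shape ${\geq_n}\,\rho.\phi$ holds if $\rho$-paths lead to at least $n$ nodes satisfying $\phi$. The shape $\rho=\rho'$ holds if $\rho$-paths and $\rho'$-paths lead to the same nodes. We abbreviate ${\geq_1}\,\rho.\phi$ by $\exists\rho.\phi$ and $\exists\rho.\top$ by $\exists\rho$, and define $\lor$ and $\forall$ by duality.

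A \emph{shapes graph} $(\cC,\cT)$ consists of \emph{constraints} $\mathsf{s}\leftrightarrow\phi$, one per shape name and possibly recursive, and \emph{targets} $\mathsf{s}(a)$. The graph $J$ \emph{validates} $(\cC,\cT)$ if some assignment makes all targets true and makes the two sides of each constraint agree at every node. Validation is in \NP, since we can guess the assignment and evaluate the shapes bottom-up.

\topic{Well-Designed SPARQL.}
A \emph{basic graph pattern} (\bgp) is a conjunction of atoms over variables and nodes, with $\top$ the empty conjunction. Its answers over $J$, or \emph{matches}, are the mappings of its variables that send all its atoms into $J$. Two mappings are \emph{compatible} if they agree on their common variables. The answers to $Q_1\OPT Q_2$ are the unions of compatible answers to $Q_1$ and $Q_2$, together with the answers to $Q_1$ that are compatible with no answer to $Q_2$.

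A query built from \bgp s by $\OPT$ is \emph{well-designed} (a \wdq) if, for each subquery $Q_1\OPT Q_2$, every variable of $Q_2$ that occurs outside the subquery also occurs in $Q_1$ \cite{PAG09}. The projection $\pi_XQ$ restricts each answer to the variables in $X$, which gives the languages \pbgp{} and \pwdq. We write $\sem{Q}{J}$ for the set of answers.

\begin{fact}[\cite{LPPS13}; see also {\cite[Lemma~1]{Rom18}}]\label{fact:tree}
A \wdq{} $Q$ can be converted in polynomial time into a rooted tree of \bgp s with the following properties. Each non-root vertex contains a variable that occurs only at or below it. Moreover, $\mu\in\sem{Q}{J}$ iff there is a subtree containing the root such that $\mu$ is a match in $J$ of the conjunction of its \bgp s, and no child of the subtree has a match in $J$ compatible with $\mu$.
\end{fact}

Write $\Ans(J)$ for the statement $\mu\in\sem{Q}{J}$. By the first property, the subtree in Fact~\ref{fact:tree} can be read off from the domain of $\mu$. Hence, for a \wdq,
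\begin{equation}\label{eq:diff}
\Ans(J)\iff \Ans_1(J)\land\neg\Ans_2(J),
\end{equation}
where $\Ans_1\in\Ptime$ and $\Ans_2\in\NP$ are both monotone in $J$. A projection is handled by guessing the answer before projection. So $\Ans$ is in \Ptime, \NP, \coNP{} and \Sig2 for \bgp, \pbgp, \wdq{} and \pwdq, respectively. For a fixed query, $\Ans$ and $\Ans_2$ are in \Ptime.

\topic{Complexity Classes.}
For $k=1,2,3$, a \emph{$\Pi_k$-sentence} is a closed formula $\forall X\neg\phi$, $\forall X\exists Y\phi$ or $\forall X\exists Y\forall Z\neg\phi$, respectively, with $\phi$ in CNF. Deciding its truth is \Pii{k}-complete \cite{Wra76}. The class $\DP_k$ consists of the intersections of a \Pii{k} language with a \Sig{k} language, and $\DP=\DP_1$. The class \The{k+1} is polynomial time with $O(\log n)$ queries to a \Sig{k} oracle. The next lemma is standard \cite{Hem89,Wag90,BH91}, and we include its proof.

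\begin{lemma}\label{lem:theta}
For $k\in\{1,2\}$ and a language $L$, the following are equivalent.
\begin{enumerate}
\item[(a)] $L\in\The{k+1}$.
\item[(b)] $L$ is decidable in polynomial time with one round of parallel \Sig{k} queries.
\item[(c)] From an input one can compute in polynomial time $\Pi_k$-sentences $\theta_0,\theta'_0,\dots,\theta_n,\theta'_n$ such that the input is in $L$ iff, for some $i$, $\theta_i$ is true and $\theta'_i$ is false.
\item[(d)] $L$ is decidable in polynomial time with a constant number of rounds of parallel \Sig{k} queries.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a)$\Rightarrow$(b), ask all the polynomially many queries in the machine's decision tree. For (b)$\Rightarrow$(c), let $\theta_i$ say that at most $i$ queries are positive. Let $\neg\theta'_i$ say that there are $i$ positive queries such that the machine accepts when exactly these are answered yes. The implication (c)$\Rightarrow$(d) is trivial. For (d)$\Rightarrow$(a), note that a \Sig{k} machine that is told the number of positive queries in each of the first $j$ rounds can guess and verify all answers of those rounds. So binary search finds these numbers round by round, and one more query decides acceptance.
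\end{proof}

\section{Querying Non-valid Data Graphs}

\topic{Repairs.}
Let ${\preceq}\in\{=,\leq,\subseteq\}$. In a family of finite sets, the \emph{$\preceq$-minimal} members are all members (for $=$), those of least cardinality (for $\leq$), or the inclusion-minimal ones (for $\subseteq$).

\begin{definition}[\cite{A21}]
Let $G$ be a graph, $(\cC,\cT)$ a shapes graph, and $H$ a graph of \emph{hypotheses} disjoint from $G$. A \emph{repaired graph} is a graph $J\subseteq G\cup H$ that validates $(\cC,\cT)$. Its \emph{repair} is the symmetric difference $J\sd G$, the set of deleted and added atoms. We call $J$ \emph{$\preceq$-repaired} if $J\sd G$ is $\preceq$-minimal among all repairs.
\end{definition}

\topic{Decision Problems.}
The problem $\mathrm{CQA}(\mathcal{L},\preceq,\mathcal{S})$ takes as input $G,\cC,\cT,H$, a query $Q\in\mathcal{L}$ and a mapping $\mu$. It asks whether $\Ans$ holds in some $\preceq$-repaired graph (brave semantics, $\mathcal{S}=\exists$), in all of them (AR, $\mathcal{S}=\forall$), or in their intersection $G_\cap$ (IAR, $\mathcal{S}=\cap$). As in \cite{AMP24}, inputs are assumed to have a repair. Our upper bounds hold without this assumption if the empty intersection is read as $G\cup H$. In \emph{data complexity} the shapes graph and the query are fixed, and in \emph{combined complexity} they are part of the input.

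\begin{table}[t]
\centering
\begin{tabular}{r|ccc|ccc|ccc}
 & $=,\exists$ & $\leq,\exists$ & $\subseteq,\exists$ & $=,\forall$ & $\leq,\forall$ & $\subseteq,\forall$ & $=,\cap$ & $\leq,\cap$ & $\subseteq,\cap$\\
\hline
\bgp{} (DC)  & \NP & \The2 & \Sig2 & \coNP & \The2 & \Pii2 & \coNP & \The2 & \Pii2\\
\pbgp{} (DC) & \NP & \The2 & \Sig2 & \coNP & \The2 & \Pii2 & \coNP & \The2 & \Pii2\\
\wdq{} (DC)  & \NP & \The2 & \Sig2 & \coNP & \The2 & \Pii2 & \DP & \The2 & $\DP_2$\\
\pwdq{} (DC) & \NP & \The2 & \Sig2 & \coNP & \The2 & \Pii2 & \The2 & \The2 & \The3\\
\hline
\bgp{} (CC)  & \NP & \The2 & \Sig2 & \coNP & \The2 & \Pii2 & \coNP & \The2 & \Pii2\\
\pbgp{} (CC) & \NP & \The2 & \Sig2 & \Pii2 & \Pii2 & \Pii2 & \The2 & \The2 & \Pii2\\
\wdq{} (CC)  & \Sig2 & \Sig2 & \Sig2 & \coNP & \The2 & \Pii2 & \The2 & \The2 & $\DP_2$\\
\pwdq{} (CC) & \Sig2 & \Sig2 & \Sig2 & \Pii3 & \Pii3 & \Pii3 & \Sig2 & \Sig2 & \The3
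\end{tabular}
\caption{Data complexity (DC) and combined complexity (CC) of $\mathrm{CQA}(\mathcal{L},\preceq,\mathcal{S})$.}
\label{tab:main}
\end{table}

\begin{theorem}[cf.\ {\cite[Theorems 1--5]{AMP24}}]\label{thm:main}
Each problem $\mathrm{CQA}(\mathcal{L},\preceq,\mathcal{S})$ is complete for the class given in Table~\ref{tab:main}. The upper bounds hold for recursive constraints. The lower bounds hold for one fixed non-recursive shapes graph, on inputs that have a repair and in which $H$ is empty or consists of one fixed atom.
\end{theorem}

We prove this as Theorems~\ref{thm:brave} and~\ref{thm:iar}. Hardness passes from data to combined complexity and from a query language to any larger one, so we prove it only for the entries that do not follow in this way.

\section{Simulating Arbitrary Families of Repairs}\label{sec:sim}

An \emph{\NP{} family} over a finite set $U$ is a family of subsets of $U$ given by a Boolean circuit with one input for each element of $U$ and further \emph{witness} inputs. A set is a member if the circuit accepts it together with some witness. In a reduction, such a circuit can be computed whenever membership can be tested in nondeterministic polynomial time.

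We first replace the circuit by a CNF, identifying a model with its set of true variables. The usual translation does not suffice, because its auxiliary variables affect which models are minimal. We therefore use one block of auxiliary variables for each cardinality, and make a set pay in full for the blocks of all smaller cardinalities.

\begin{lemma}\label{lem:cnf}
From an \NP{} family $\cD$ over $U$ one can compute in polynomial time a CNF $\Phi$ over variables $V\supseteq U$ such that, for each ${\preceq}\in\{=,\leq,\subseteq\}$, the $\preceq$-minimal members of $\cD$ are exactly the sets $M\cap U$ with $M$ a $\preceq$-minimal model of $\Phi$.
\end{lemma}

\begin{proof}
Let $m=|U|$. For $j=0,\dots,m$, the usual translation gives a CNF $\phi_j$ over $U$ and a fresh block $W_j$ of variables, whose models, restricted to $U$, are the members of $\cD$ of size $j$. By giving each auxiliary variable a copy that is forced to take the opposite value, we ensure that every model of $\phi_j$ contains exactly half of $W_j$. With fresh variables $u_0,\dots,u_{m+1}$, let
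\[
\Phi \;=\; u_0\land\neg u_{m+1}\land
\bigwedge_{j=0}^m\Big(u_j\land\neg u_{j+1}\to\phi_j\Big)\land
\bigwedge_{j=0}^m\Big(u_{j+1}\to u_j\land\bigwedge_{w\in W_j}w\Big).
\]
Distributing the implications gives a CNF of polynomial size.

In a model $M$, the true variables among the $u_i$ are $u_0,\dots,u_j$ for some $j\le m$. Then $\phi_j$ holds, so $M\cap U$ is a member of $\cD$ of size $j$. Moreover, $M$ contains half of $W_j$ and all of
\[
B_j=\{u_0,\dots,u_j\}\cup W_0\cup\dots\cup W_{j-1}.
\]
Conversely, each $D\in\cD$ of size $j$ extends to a model $M_D$ consisting of $D$, $B_j$ and a suitable half of $W_j$. This settles the order $=$. It also shows the following for every $D\in\cD$ and every model $M$.
\begin{enumerate}
\item[(i)] If $|D|<|M\cap U|$, then $M_D\setminus U\subseteq M\setminus U$, because $B_i\cup W_i\subseteq B_j$ for $i<j$.
\item[(ii)] If $|D|=|M\cap U|$, then $|M_D|\le|M|$.
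\end{enumerate}

Consider $\leq$, and let $D$ be a member of least size. By (i) and (ii), $|M_D|\le|M|$ for every model $M$, with strict inequality unless $|M\cap U|=|D|$. So $M_D$ is $\leq$-minimal, and every $\leq$-minimal model restricts to a member of least size.

Consider $\subseteq$. If $M$ is a model and $D\subsetneq M\cap U$ for some $D\in\cD$, then $M_D\subsetneq M$ by (i). So minimal models restrict to minimal members. If $D$ is a minimal member, then any minimal model contained in $M_D$ restricts to a member contained in $D$, hence to $D$.
\end{proof}

\begin{definition}
A \emph{specification} $(U,U_0,\cF)$ consists of a finite set $U$ of ordered pairs of nodes, called \emph{edges}, a set $U_0\subseteq U$, and a non-empty \NP{} family $\cF$ over $U$. A member $K$ of $\cF$ is \emph{$\preceq$-preferred} if $K\sd U_0$ is $\preceq$-minimal in $\{K'\sd U_0: K'\in\cF\}$.
\end{definition}

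Unless we say otherwise, $U_0=U$. The $\subseteq$-preferred members are then the inclusion-maximal ones, and the $\leq$-preferred members are the largest ones.

To store a set of edges in a data graph, we treat each edge as a new node. A graph $J$ \emph{encodes} $K\subseteq U$ if its $\mathit{tail}$ and $\mathit{head}$ atoms are exactly $\mathit{tail}(v,a)$ and $\mathit{head}(v,b)$ for all $v=(a,b)\in U$, and $K=\{v\in U:\In(v)\in J\}$. Our fixed shapes graph has the target $\mathsf{ok}(\mathtt{s})$ and the constraint
\begin{equation}\label{eq:ok}
\mathsf{ok}\;\leftrightarrow\;\exists\mathit{next}^*.\mathtt{e}\;\land\;
\forall\mathit{next}^*.\big(\mathtt{s}\lor\mathtt{e}\lor(\exists\mathit{tail}\land\exists\mathit{head})\lor\exists\mathit{pos}.\In\lor\exists\mathit{neg}.\neg\In\big),
\end{equation}
where $\mathtt{s}$ and $\mathtt{e}$ are two fixed nodes.

\begin{lemma}[Simulation]\label{lem:sim}
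From a specification $(U,U_0,\cF)$ one can compute in polynomial time a graph $G$ such that, for the shapes graph above, for $H=\{\In(v):v\in U\setminus U_0\}$ and for each $\preceq$, the following holds. Every $\preceq$-repaired graph encodes a $\preceq$-preferred member of $\cF$, and every such member is encoded by some $\preceq$-repaired graph.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cnf} to $\{K\sd U_0:K\in\cF\}$ to get a CNF $\Phi$ over $V\supseteq U$, and regard its variables and clauses as nodes. Put $\In(v)$ into $G$ for every $v\in V$ with $\In(v)\notin H$. For $J\subseteq G\cup H$, define the truth assignment
\[
M(J)=\{v\in V:\In(v)\in J\sd G\}.
\]
A literal over $v$ is true in $M(J)$ either precisely when $\In(v)\in J$ or precisely when $\In(v)\notin J$. For each clause $c$ containing the literal, add $\mathit{pos}(c,v)$ to $G$ in the first case and $\mathit{neg}(c,v)$ in the second. Finally, add the $\mathit{tail}$ and $\mathit{head}$ atoms of all edges in $U$, and a simple path of $\mathit{next}$ atoms from $\mathtt{s}$ to $\mathtt{e}$ whose inner nodes are the edges in $U$ and the clauses of $\Phi$.

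Let $J$ be a repaired graph. By the first conjunct of \eqref{eq:ok}, $J$ contains the whole path. By the second, every edge keeps its $\mathit{tail}$ and $\mathit{head}$ atoms, and every clause keeps the $\mathit{pos}$ or $\mathit{neg}$ atom of some literal that is true in $M(J)$. Thus $M(J)$ is a model of $\Phi$, and $J$ encodes the set $K$ with $K\sd U_0=M(J)\cap U$.

Conversely, for each model $M$ of $\Phi$, the set $R_M=\{\In(v):v\in M\}$ is a repair. Every repair $J\sd G$ contains the repair $R_{M(J)}$. So for $\leq$ and $\subseteq$, the minimal repairs are exactly the sets $R_M$ with $M$ a minimal model. For all three orders, the claim now follows from Lemma~\ref{lem:cnf}.
\end{proof}

Note that $G_\cap$ then encodes the intersection of the preferred members. In queries we write
\[
E(t,t')\quad\text{for}\quad \In(w)\land\mathit{tail}(w,t)\land\mathit{head}(w,t'),
\]
with a fresh variable $w$ for each occurrence. In a graph that encodes $K$, this pattern matches exactly the edges $(t,t')$ of $K$. From now on, a reduction consists of a specification and a query. The mapping $\mu$ is always the empty mapping, and we say that a query \emph{holds} if $\mu$ is an answer to it.

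\section{Brave and AR Semantics}\label{sec:brave}

We begin with membership. Put $k=2$ for the order $\subseteq$, and $k=1$ for $=$ and $\leq$. Let $\Pref(J)$ say that $J$ is $\preceq$-repaired. For $=$, this is in \NP. For $\subseteq$, it is the conjunction of an \NP{} statement and a \coNP{} statement. For $\leq$, we first find the least size of a repair by one round of \NP{} queries, and given this number $\Pref$ is in \NP. So, apart from that preliminary round, $\Pref\in\Sig{k}$.

Brave semantics asks whether $\exists J\,(\Pref(J)\land\Ans(J))$. This is in \Sig{j} for the least $j\ge k$ with $\Ans\in\Sig{j}$. AR semantics asks whether $\forall J\,(\Pref(J)\to\Ans(J))$. This is in \Pii{j} for the least $j\ge k$ with $\Ans\in\Pii{j}$. The preliminary round for $\leq$ raises the bound to \The2 if $j=1$, by Lemma~\ref{lem:theta}, and is absorbed if $j\ge2$. Substituting the bounds on $\Ans$ gives the first six columns of Table~\ref{tab:main}.

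For hardness, we first show that the intersection of the preferred members can record the truth values of many sentences at once.

\begin{lemma}\label{lem:test}
Let $(\preceq,k)$ be $(=,1)$ or $(\subseteq,2)$. Let $N$ be a set of edges, and let $\Pi_k$-sentences $\theta_i$ be attached to distinct edges $\alpha_i\in N$. One can compute in polynomial time a specification with $U_0=U$ whose $\preceq$-preferred members have intersection $N\setminus\{\alpha_i:\theta_i\text{ is false}\}$.
\end{lemma}

\begin{proof}
For $k=1$, let $\cF$ consist of the sets obtained from $N$ by deleting any number of edges $\alpha_i$ with $\theta_i$ false. This is an \NP{} family with the required intersection.

For $k=2$, write $\theta_i=\forall X\exists Y\phi_i$ with common $X$ and $Y$. Take two new edges for each variable in $X$, one per truth value, and let $S_\xi$ be the set of new edges selected by an assignment $\xi$ to $X$. A member of $\cF$ consists of some $S_\xi$, all edges of $N$ other than the $\alpha_i$, and any number of edges $\alpha_i$ for which $\phi_i(\xi,Y)$ is satisfiable. This is an \NP{} family. The sets $S_\xi$ are pairwise incomparable, so there is one maximal member for each $\xi$, and it contains $\alpha_i$ iff $\phi_i(\xi,Y)$ is satisfiable. Hence $\alpha_i$ lies in all maximal members iff $\theta_i$ is true, while no new edge lies in all of them.
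\end{proof}

In combined complexity, the query itself can test satisfiability. Given a CNF $\phi$, regard its clauses and literals as nodes. Let $N_\phi$ contain an edge from each clause to each of its literals, and an edge $(\ell,\ell')$ for any two non-complementary literals, including $\ell=\ell'$. With $c,d$ ranging over the clauses, put
\[
P_\phi=\bigwedge_{c}E(c,u_c)\land\bigwedge_{c,d}E(u_c,u_d).
\]
A match of $P_\phi$ in $N_\phi$ picks one literal $u_c$ from each clause $c$ such that all picked literals can be true together. Deleting an edge $(c,\ell)$ forbids picking $\ell$ from $c$.

\begin{theorem}\label{thm:brave}
Theorem~\ref{thm:main} holds for brave and AR semantics.
\end{theorem}

\begin{proof}
Only hardness remains.

\case{\bgp, orders $=$ and $\subseteq$, data complexity}
Apply Lemma~\ref{lem:test} to a single edge $\alpha$ with a $\Pi_k$-sentence $\theta$ attached. The query $\In(\alpha)$ holds under AR semantics iff $\theta$ is true, which gives \Pii{k}-hardness.

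For brave semantics, add a fixed new edge $\eta$ to $U$ but not to $U_0$, and insert it into exactly those members that lack $\alpha$. Then $K\sd U_0$ contains $\eta$ iff it contains $\alpha$, so the same members are preferred as before. Thus $\In(\eta)$ holds under brave semantics iff $\theta$ is false, which gives \Sig{k}-hardness. This is the only reduction with $H\neq\emptyset$.

\case{\bgp, order $\leq$, data complexity}
Let $L\in\The2$. By Lemma~\ref{lem:theta}(b), $L$ is decided by a machine that asks in parallel whether formulas $\phi_1,\dots,\phi_n$ are satisfiable. Let $f(I)\in\{0,1\}$ be its verdict when exactly the queries with index in $I$ are answered yes. Take distinct edges $\alpha_1,\dots,\alpha_n,\gamma_0,\gamma_1$, and let $\cF$ consist of the sets
\begin{equation}\label{eq:card}
K_I=\{\alpha_i:i\in I\}\cup\{\gamma_{f(I)}\}\qquad\text{for } I\subseteq\{i:\phi_i\text{ is satisfiable}\}.
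\end{equation}
This \NP{} family has a unique largest member, which contains $\gamma_1$ iff the input is in $L$. So the query $\In(\gamma_1)$ gives \The2-hardness under all three semantics.

\case{Combined complexity, all orders}
Let $\phi(X,Y,Z)$ be a non-empty CNF and let $c$ be one of its clauses. Add to $\phi$ a new clause $c_v=(v\lor\neg v)$ for each $v\in X\cup Y$. For an assignment $\xi$ to $X$, obtain $N^\xi$ from $N_\phi$ by deleting, for each $x\in X$, the edge from $c_x$ to the literal that is false under $\xi$. Let $U=N_\phi$, and let $\cF$ consist of all sets $N^\xi$. They have the same size, so all of them are preferred under every order.

In $N^\xi$, the matches of $P_Y=\bigwedge_{y\in Y}E(c_y,u_{c_y})$ correspond to the assignments $\nu$ to $Y$. Such a match is compatible with a match of $P_\phi$ iff $\phi(\xi,\nu,Z)$ is satisfiable. Therefore
\begin{equation}\label{eq:qbf}
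\pi_{\{u_c\}}(P_Y\OPT P_\phi)\text{ holds in }N^\xi\iff\exists Y\forall Z\,\neg\phi(\xi,Y,Z).
\end{equation}
Under AR semantics this query decides $\forall X\exists Y\forall Z\neg\phi$, which gives \Pii3-hardness for \pwdq.

Now take $Y=\emptyset$. Under AR semantics, $\pi_\emptyset P_\phi$ decides $\forall X\exists Z\phi$, which gives \Pii2-hardness for \pbgp. The query $\top\OPT P_\phi$ holds iff $P_\phi$ has no match. Under brave semantics it decides $\exists X\forall Z\neg\phi$, which gives \Sig2-hardness for \wdq.
\end{proof}

\section{IAR Semantics}\label{sec:iar}

Again we begin with membership, keeping $k$, $\Pref$ and the preliminary round for $\leq$ from Section~\ref{sec:brave}. An atom $\alpha$ is missing from $G_\cap$ iff $\exists J\,(\Pref(J)\land\alpha\notin J)$, which is a \Sig{k} statement. We use this in two ways.

First, one round of \Sig{k} queries computes $G_\cap$. If $\Ans\in\Sig{k}\cup\Pii{k}$, one more query decides $\Ans(G_\cap)$, so the problem is in \The{k+1} by Lemma~\ref{lem:theta}. The only other case is the combined complexity of \pwdq{} with $k=1$. There, polynomial time with an \NP{} oracle followed by a \Sig2 test stays in \Sig2. This gives all \The2, \The3 and \Sig2 entries in the last three columns.

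Second, let the order be $=$ or $\subseteq$, and let $A$ be a monotone property of graphs that is in \Pii{k}. Then $A(G_\cap)$ fails iff there is a graph $J\subseteq G\cup H$ such that $A(J)$ fails and every atom of $(G\cup H)\setminus J$ is missing from $G_\cap$. So deciding $A(G_\cap)$ is in \Pii{k}. This applies to monotone properties in \Ptime{} if $k=1$, and to those in \NP{} if $k=2$. Taking $A=\Ans$ gives the \coNP{} and \Pii2 entries. Taking $A=\Ans_1$ and $A=\Ans_2$ from \eqref{eq:diff} gives the \DP{} and $\DP_2$ entries.

\begin{theorem}\label{thm:iar}
Theorem~\ref{thm:main} holds for IAR semantics.
\end{theorem}

\begin{proof}
Only hardness remains.

\case{\bgp, data complexity}
A ground atom is in $G_\cap$ iff it is in every $\preceq$-repaired graph. So the reductions for AR semantics apply unchanged.

\case{\wdq{} and \pwdq, orders $=$ and $\subseteq$, data complexity}
Let $\theta_0,\theta'_0,\dots,\theta_n,\theta'_n$ be $\Pi_k$-sentences. Let $N$ consist of the edges $\alpha_i=(a,m_i)$ and $\beta_i=(m_i,b)$ for distinct nodes $a,b,m_0,\dots,m_n$. Attach $\theta_i$ to $\alpha_i$ and $\theta'_i$ to $\beta_i$, and apply Lemma~\ref{lem:test}. In the intersection, the query
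\[
\In(\alpha_0)\OPT E(m_0,z)
\]
holds iff $\theta_0$ is true and $\theta'_0$ is false. This gives $\DP_k$-hardness for \wdq. The query
\[
\pi_{\{z\}}\big(E(a,x)\OPT E(x,z)\big)
\]
holds iff some successor of $a$ has no successor, that is, iff $\theta_i$ is true and $\theta'_i$ is false for some $i$. By Lemma~\ref{lem:theta}(c), this gives \The{k+1}-hardness for \pwdq.

\case{\pbgp{} and \wdq, order $=$, combined complexity}
Let $L\in\The2$, and take the sentences of Lemma~\ref{lem:theta}(c) for $k=1$. Let $\psi_i$ be the CNF that is satisfiable iff $\theta'_i$ is false. With fresh variables $y_i$ and the clause $c=(y_0\lor\dots\lor y_n)$, let $\phi$ be the CNF $c\land\bigwedge_i(y_i\to\psi_i)$. Apply Lemma~\ref{lem:test} to $N_\phi$, attaching $\theta_i$ to the edge $(c,y_i)$.

In the intersection, $y_i$ may be picked from $c$ iff $\theta_i$ is true. Also, $\phi$ has a model with $y_i$ true iff $\psi_i$ is satisfiable. So $P_\phi$ has a match iff the input is in $L$. Thus $\pi_\emptyset P_\phi$ decides $L$, and $\top\OPT P_\phi$ decides its complement. Since \The2 is closed under complement, both problems are \The2-hard.

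\case{\pwdq, orders $=$ and $\leq$, combined complexity}
Use \eqref{eq:qbf} with $X=\emptyset$. The family then has a single member, and the query decides $\exists Y\forall Z\neg\phi$. This gives \Sig2-hardness.
\end{proof}

\section{Max-Variants of CQA}\label{sec:max}

It may be impossible to validate all targets together. Let $t$ be the largest number of targets that some $J\subseteq G\cup H$ validates. The problem $\mathrm{mCQA}$ is defined like $\mathrm{CQA}$, except that the repaired graphs are now those $J\subseteq G\cup H$ that validate $(\cC,\cT')$ for some $\cT'\subseteq\cT$ of size $t$ \cite{A22,AMP24}. Recall that the Boolean hierarchy $\BH=\bigcup_n\BH_n$ consists of the languages decidable in polynomial time with a constant number of \NP{} queries, and that $n$ parallel queries suffice for $\BH_n$ \cite{Cai88}.

One round of $O(|\cT|)$ \NP{} queries finds $t$. Given $t$, being a repaired graph is again in \NP, and this is the only property of SHACL that our membership proofs use. The extra round is absorbed by every class in Table~\ref{tab:main} other than \NP, \coNP{} and \DP. For \The2 and \The3 this is Lemma~\ref{lem:theta}. The classes \Sig2, \Pii2, $\DP_2$ and \Pii3 are closed under polynomial-time preprocessing with an \NP{} oracle. For the three exceptions, at most two further queries finish the computation. This puts them in \The2, and in \BH{} when $\cT$ is fixed.

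\begin{theorem}[cf.\ {\cite[Theorems 6--8]{AMP24}}]
The problem $\mathrm{mCQA}(\mathcal{L},\preceq,\mathcal{S})$ is complete for the class in Table~\ref{tab:main}, unless that class is \NP, \coNP{} or \DP. An entry of this kind becomes \The2-complete in combined complexity. In data complexity it lies in \BH, and for each $n$ it is $\BH_n$-hard for some fixed shapes graph and query.
\end{theorem}

\begin{proof}
All instances constructed so far have a repair, so their lower bounds carry over. It remains to treat \bgp{} with the order $=$. Apply Lemma~\ref{lem:sim} to the family \eqref{eq:card}, choosing the edges $\alpha_i$ to have tail $\mathtt{s}$. Add the constraint
\[
\mathsf{flag}\;\leftrightarrow\;\In\land\exists\mathit{tail}.\mathsf{ok}
\]
and the targets $\mathsf{flag}(\alpha_1),\dots,\mathsf{flag}(\alpha_n)$. A graph in which $\mathsf{ok}$ fails at $\mathtt{s}$ validates no target. Any other graph encodes some $K_I$ and validates $1+|I|$ targets, and every $K_I$ occurs in this way. So all graphs that validate the most targets encode the largest member of the family. Hence $\In(\gamma_1)$ holds, under any of the three semantics, iff the input is in $L$. This proves \The2-hardness. For $L\in\BH_n$ the number of oracle queries is the constant $n$, so the targets are fixed as well.
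\end{proof}

\section{Conclusion and Future Work}

The classification rests on two properties of SHACL: validation is in \NP, and one fixed constraint simulates every \NP{} family of repairs. It therefore holds for any semantics of recursion that keeps validation in \NP{} and agrees with the present one on non-recursive constraints. The proof of Theorem~\ref{thm:main} also applies to any other constraint language with validation in \NP{} for which Lemma~\ref{lem:sim} can be proved. A natural next question is whether Lemma~\ref{lem:cnf} extends to repairs with priorities between facts.

\end{document}
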